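# The trace formula for convex cocompact groups of real rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a convex cocompact subgroup of a Lie group G of real rank one. We prove that the sum of the hyperbolic orbital integrals of Γ is the Fourier transform of an explicit measure on the unitary dual of G. This proves a conjecture of Bunke and Olbrich in a stronger form. The formula holds for all test functions in $C_c^\infty(G)$ and all rank one groups, and the measure satisfies a fractal bound which is uniform in the M-type.

## 1. Introduction

Let $G=KAN$ be a connected linear semisimple Lie group of real rank one. Put $M=Z_K(A)$, $X=G/K$ and $o=eK$. Normalize the metric so that the maximal sectional curvature is $-1$. Parametrize $A=\{a_t\}$ by arc length, with $\det \mathrm{Ad}(a_t)|_{\mathfrak n}=e^{2\rho t}$ and $\rho>0$.

Let $\Gamma\subset G$ be nontrivial, discrete, torsion-free, convex cocompact and not cocompact. Write $\Lambda$ for its limit set, $\Omega=\partial X\setminus\Lambda$, and $\delta\le2\rho$ for its critical exponent. The geometric side of the trace formula is
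$$\Psi(f)=\int_{\Gamma\backslash G}\sum_{\gamma\ne1}f(g^{-1}\gamma g)\,dg,\qquad f\in C_c^\infty(G).$$
The problem is to express $\Psi(f)$ through the characters $\theta_\pi(f)=\operatorname{tr}\pi(f)$ with $\pi\in\hat G$.

### Previous results

Bunke and Olbrich [BO1] obtained the Plancherel decomposition of $L^2(\Gamma\backslash G)$ under the assumption

**(∗)** $X$ is not the octonionic hyperbolic plane, or $\delta<\rho$.

In [BO2] they used it to define a measure $\Phi_{BO}$ on $\hat G$ from scattering data and multiplicities. Their main result is the following.

**Theorem BO** ([BO2, Theorems 5.1 and 5.3]). *Let $\pi\mapsto h(\pi)\in\operatorname{End}_K(V_\pi)$ be smooth, compactly supported on $\hat G$, and supported on finitely many K-types. The operators defined by $h$ on $L^2(\Gamma\backslash G)$ and $L^2(G)$ have smooth kernels $K_{\Gamma,h}$ and $K_h$, and*
$$\int_{\Gamma\backslash G}\big(K_{\Gamma,h}(g,g)-K_h(g,g)\big)\,dg=\int_{\hat G}\operatorname{tr}h(\pi)\,d\Phi_{BO}(\pi).$$

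This does not apply to the Fourier transform of any nonzero $f\in C_c^\infty(G)$. Conjecture 5.2 of [BO2] states that $\Psi(f)=\int\theta_\pi(f)\,d\Phi_{BO}$ for bi-K-finite $f\in C_c^\infty(G)$. The authors note that it is easily verified when $\delta<\rho$.

The later trace formulas known to me concern particular operators on real hyperbolic manifolds. They treat the scalar Laplacian [GZ, Pe, GN, Gu], Dirac operators [GMP], and heat operators on forms in odd dimension [Le]. I know of no proof of the conjecture.

Selberg zeta functions are known to be meromorphic [Fr, PP]. The known fractal estimates are for real hyperbolic space and trivial M-type:

- The bound $\log|Z(s)|\le C|s|^\delta$ holds in strips for Schottky groups [GLZ]. See [DG] for the scattering phase of surfaces.
- The number of resonances with $\operatorname{Re}s\ge\beta$ and $|\operatorname{Im}s-T|\le1$ is $O(T^\delta)$ [DD], and is $O(T^{2(\delta-\beta)+\epsilon})$ [Dy].
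- For surfaces, this count has recently been improved [Cu, So].

### New results

For $\sigma\in\hat M$ put $d_\sigma=\dim\sigma$ and $|\sigma|=\max\{\|d\sigma(Y)\|:Y\in\mathfrak m,\ |Y|\le1\}$. Let $\sigma^W$ be the Weyl conjugate of $\sigma$. Let $\pi_{\sigma,\lambda}$ be the principal series obtained by normalized induction from $ma_tn\mapsto e^{\lambda t}\sigma(m)$, and let $\theta_{\sigma,\lambda}$ be its character.

Each $\gamma\ne1$ is conjugate in G to some $m_\gamma a_{\ell(\gamma)}$ with $\ell(\gamma)>0$. Its centralizer in Γ is an infinite cyclic group $\langle\gamma_0\rangle$, with $\gamma=\gamma_0^{n_\gamma}$ and $n_\gamma\ge1$. Put $P_\gamma=\mathrm{Ad}(m_\gamma a_{\ell(\gamma)})|_{\bar{\mathfrak n}}$ and
$$W_s(\gamma)=\frac{\overline{\operatorname{tr}\sigma(m_\gamma)}\,e^{-s\ell(\gamma)}}{\det(1-P_\gamma)},\qquad Z_\sigma(\lambda)=\exp\Big(-\sum_{[\gamma]\ne1}\frac{W_{\lambda+\rho}(\gamma)}{n_\gamma}\Big).$$
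The series converges for $\operatorname{Re}\lambda>\delta-\rho$. Using the meromorphic continuation, define
$$L_\sigma(\nu)=2\operatorname{Re}\frac{Z_\sigma'}{Z_\sigma}(i\nu),\qquad \nu\in\mathbb R .$$
This function is real analytic, because the polar parts on the axis are purely imaginary.

For an irreducible admissible representation $\pi$, define
$$c(\pi)=\sum_{\sigma}\Big(\sum_{\operatorname{Re}\lambda>0}+\frac12\sum_{\operatorname{Re}\lambda=0}\Big)\operatorname{ord}_\lambda Z_\sigma\cdot[\pi_{\sigma,\lambda}:\pi]\ \in\ \tfrac12\mathbb Z. \tag{1}$$
The bracket is the Jordan–Hölder multiplicity. The sum is finite: $\sigma$ must occur in a fixed K-type of $\pi$, and the Casimir eigenvalue then determines $\lambda^2$.

**Theorem A.** *Assumption (∗) is not needed for the following statements.*

1. *If $\pi$ is not unitarizable, then $c(\pi)=0$. If $\pi$ is unitary and not tempered, then $c(\pi)$ equals the multiplicity $N_\Gamma(\pi)$ of $\pi$ in $L^2(\Gamma\backslash G)$.*

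2. *For every $f\in C_c^\infty(G)$,*
$$\Psi(f)=\sum_{\pi\in\hat G}c(\pi)\theta_\pi(f)+\frac1{4\pi}\sum_{\sigma\in\hat M}\int_{\mathbb R}L_\sigma(\nu)\,\theta_{\sigma,i\nu}(f)\,d\nu=:\int_{\hat G}\theta_\pi(f)\,d\Phi(\pi),$$
*and $\int\|\pi(f)\|_1\,d|\Phi|<\infty$. The signed measure $\Phi$ is uniquely determined by these two properties.*

3. *For every $\epsilon>0$ there is $C$ such that, for all $\sigma$ and all $T\ge0$,*
$$\int_T^{T+1}|L_\sigma(\nu)|\,d\nu+\big|\Phi\{\pi_{\sigma,i\nu}:0<\nu\le T\}\big|\le C\,d_\sigma\,(2+|\sigma|+T)^{2(\delta-\rho)_++\epsilon}.$$

4. *The distribution $\Psi-\sum_{\pi\ \mathrm{nontempered}}N_\Gamma(\pi)\theta_\pi$ extends continuously to Harish-Chandra's Schwartz space.*

Here $\|\cdot\|_p$ is the Schatten norm. A signed measure means a difference of mutually singular positive Borel measures, possibly of infinite mass.

**Theorem B.** *Under (∗), $\Phi=\Phi_{BO}$. Hence the Bunke–Olbrich conjecture is true, and its K-finiteness hypothesis can be dropped.*

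In particular, (1) computes the regularized multiplicities of the discrete series introduced in [BO2]. It also shows that the threshold weights $\tilde N_\Gamma(\pi)$ of that paper lie in $\frac12\mathbb Z$.

The analytic input is the next theorem. Put $\kappa(x)=\min\{\delta,\,2(\delta-\rho-x)_+\}$.

**Theorem C.** *Given $\epsilon,B>0$, there is $C$ such that every $Z_\sigma$ is a quotient $D_\sigma^+/D_\sigma^-$ of entire functions satisfying*
$$\log|D^\pm_\sigma(\lambda)|\le C d_\sigma(2+|\sigma|+|\lambda|)^{\kappa(\operatorname{Re}\lambda)+\epsilon}\qquad(\operatorname{Re}\lambda\ge-B),$$
$$|\log D_\sigma^\pm(\lambda)|\le Cd_\sigma\qquad(\operatorname{Re}\lambda\ge\rho+1).$$

This extends Dyatlov's exponent to all rank one spaces and all M-types, uniformly. For surfaces, it does not improve the zero counts of [Cu, So].

Theorems A and C are proved independently of [BO1, BO2]. Theorem B uses Theorem BO. We bypass, and do not prove, the pointwise bound on the extension map asked for in [BO2]. When (∗) fails, we do not exclude atoms of $\Phi$ at $\pi_{\sigma,i\nu}$ with $\nu\ne0$.

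## 2. An exact coding of conjugacy classes

Consider a finite directed graph whose edges $e$ carry labels $g_e\in\Gamma$ and signs $\varepsilon_e=\pm1$. For a path $w=e_1\cdots e_n$, put $|w|=n$, $g_w=g_{e_1}\cdots g_{e_n}$ and $\varepsilon_w=\prod\varepsilon_{e_i}$. Let $w^-$ and $w^+$ be its initial and terminal vertices. Closed paths have positive length and a marked starting point.

The signed count below follows the idea of Manning and Bowen [Ma, Bo]. We need a version in which paths have almost constant speed.

**Proposition 1.** *For each $\eta>0$ there are finitely many such graphs $\mathcal G$, each with a sign $\varepsilon(\mathcal G)$ and a number $\alpha=\alpha(\mathcal G)>0$, with the following properties.*

*(a) Every path satisfies $\alpha|w|-C\le d(o,g_wo)\le(1+\eta)\alpha|w|+C$.*

*(b) The number of paths of length $n$ is at most $Ce^{(\delta+\eta)(1+\eta)\alpha n}$.*

*(c) For every $\gamma\ne1$,*
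$$\sum_{\mathcal G}\varepsilon(\mathcal G)\sum_{w\ \mathrm{closed},\ g_w\in[\gamma]}\frac{\varepsilon_w}{|w|}=\frac1{n_\gamma}.$$

**Proof.** *Step 1: an automaton.* Every segment $[o,go]$ with $g\in\Gamma$ lies within a fixed distance $R_0$ of $\Gamma o$. Choose $R_1>2R_0$ with $R_1\le(1+\eta)(R_1-2R_0)$. Subdividing segments shows that $S=\{g\ne1:d(o,go)\le R_1\}$ generates Γ, and that
$$(R_1-2R_0)(|g|_S-1)\le d(o,go)\le R_1|g|_S. \tag{2}$$

The group Γ is hyperbolic. By Cannon's theorem, the lexicographically least geodesic words in $S$ form a regular language [E, §§2.5, 3.4]. This language is closed under taking subwords.

Take a deterministic automaton for it, with state set $Q$, in which every state lies on an accepted path. Let $\mathcal A$ be the graph on $\Gamma\times Q$ with edges $(g,q)\to(gs,q\cdot s)$. We measure distances $d_S$ in $\mathcal A$ after projecting to Γ. The graph has three properties:

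- Directed paths project to word geodesics.
- There is at most one directed path from one given vertex to another.
- Any two elements of Γ are joined by the projection of a directed path.

Call a bi-infinite directed path a *strand*. By hyperbolicity, there is an integer $r$ such that strands with the same endpoints at infinity are at Hausdorff distance at most $r$.

Let $\mathcal S(\gamma)$ be the set of strands from the repelling to the attracting fixed point of $\gamma$. It is nonempty, as one sees by taking a limit of paths from $\gamma^{-n}$ to $\gamma^n$.

Its cardinality is at most $k_0=(|Q|\cdot\#\{g:|g|_S\le r\})^2$. Indeed, finitely many distinct strands have distinct segments between two sufficiently distant $r$-balls, and each segment is determined by its endpoints.

Hence some positive power $\gamma'$ of $\gamma$ preserves every strand in $\mathcal S(\gamma)$. Two such strands that share a vertex share all its $\gamma'$-translates, so they coincide. Thus the strands in $\mathcal S(\gamma)$ are pairwise disjoint.

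*Step 2: the graphs.* Let $1\le l\le k\le k_0$. A *track of type $(k,l)$* is an unordered set of $k$ disjoint strands together with a level function. This is a surjection "lev" from their vertices onto $\mathbb Z$ which increases by $l$ along each edge and satisfies:

(T1) If $|\mathrm{lev}\,v-\mathrm{lev}\,v'|\le l$, then $d_S(v,v')\le2r+1$.

(T2) If $d_S(v,v')\le r$, then $|\mathrm{lev}\,v-\mathrm{lev}\,v'|\le lr$.

Strands are geodesics. So (T1) alone forces vertices at distance at most $r$ to have levels differing by at most $n_*=l(3r+2)$. All the conditions, including disjointness, can therefore be checked on level intervals of length $n_*$.

A *window* is the part of a track with levels in $[0,n_*]$. As Γ is torsion-free, it acts freely on windows. It has finitely many orbits, and these are the vertices of a graph $\mathcal G_{k,l}$. For each vertex $v$, choose a representative window $V_v$ and number its $k$ paths.

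The edges $e$ leaving $v$ are the extensions of $V_v$ to levels $[0,n_*+1]$ that occur in tracks. Take the part of $e$ with levels in $[1,n_*+1]$ and lower its levels by one. The result equals $g_eV_{e^+}$ for a unique $g_e\in\Gamma$ and a unique vertex $e^+$. The extension matches the two numberings by a permutation $\varpi_e$. Put
$$\varepsilon_e=(-1)^{l-1}\operatorname{sgn}\varpi_e,\qquad\varepsilon(\mathcal G_{k,l})=(-1)^{k+l}.$$

Bi-infinite paths in $\mathcal G_{k,l}$ correspond bijectively to Γ-orbits of tracks, and every finite path extends to a bi-infinite one. Thus $|g_w|_S=|w|/l+O(1)$. Now (2) gives (a) with $\alpha=(R_1-2R_0)/l$.

By uniqueness of directed paths in $\mathcal A$, a path $w$ of given length is determined by $w^\pm$, $g_w$ and the resulting permutation. Counting orbit points gives (b).

*Step 3: a convex polytope.* Fix a nonempty $\Sigma\subset\mathcal S(\gamma)$ with $k$ elements. Consider real functions $t$ on the vertices of $\Sigma$ that increase by 1 along each edge, modulo constants. They form an affine space of dimension $k-1$, with coordinates $x_i$ given by the values at one vertex of each strand.

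The hyperplanes $x_i-x_j\in\mathbb Z$ cut this space into the simplices of the standard triangulation of type $\tilde A_{k-1}$. If $t$ takes $l$ values modulo 1, it lies in an open simplex of dimension $l-1$. Its barycentric coordinates are the $l$ gaps between these values in $\mathbb R/\mathbb Z$.

Let $P(\Sigma)$ be the set of $t$ such that $|t(v)-t(v')|\le r$ whenever $d_S(v,v')\le r$. These inequalities have the form $x_i-x_j\le$ an integer. Any two strands come within distance $r$, so $P(\Sigma)$ is a bounded convex subcomplex.

It is also nonempty. Let $(v_n)$ be one strand and put $t(v)=\lim_{n\to\infty}(n-d_S(v,v_n))$. This function is 1-Lipschitz. The element $\gamma'$ shifts every strand by the same number $j$ of edges, namely its stable word length, and $t(\gamma'v)=t(v)+j$. So $t$ increases by exactly 1 along each edge, and $t\in P(\Sigma)$.

The map $\mathrm{lev}\mapsto\mathrm{lev}/l$ identifies tracks on $\Sigma$, up to a shift of levels, with barycentres of simplices of $P(\Sigma)$. Indeed, (T2) is the condition defining $P(\Sigma)$. It implies (T1), because the strands are at Hausdorff distance at most $r$.

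*Step 4: counting.* Hopf's trace formula says the following for an automorphism of a finite contractible simplicial complex. The sum over invariant simplices of $(-1)^{\dim}$ times the sign of the vertex permutation equals 1.

Suppose $\gamma\Sigma=\Sigma$. A simplex of $P(\Sigma)$ is invariant exactly when $\gamma$ raises the levels of its track by a constant $m$, which is necessarily positive. In that case $\gamma$ rotates the $l$ gaps by $m$ steps. Apply Hopf's formula first to $P(\Sigma)$, and then to the full simplex on $\mathcal S(\gamma)$. This gives
$$\sum_{\Sigma=\gamma\Sigma\ne\emptyset}(-1)^{k-1}\operatorname{sgn}(\gamma|_\Sigma)\sum_{\text{invariant simplices of }P(\Sigma)}(-1)^{l-1}(-1)^{m(l-1)}=1. \tag{3}$$

Closed paths of length $m$ with $g_w\in[\gamma]$ correspond to $\langle\gamma_0\rangle$-orbits of tracks whose levels $\gamma$ raises by $m$. Such a path has sign $\operatorname{sgn}(\gamma|_\Sigma)(-1)^{m(l-1)}$.

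Each $\langle\gamma_0\rangle$-orbit consists of $n_\gamma$ orbits of $\langle\gamma\rangle$. Each invariant simplex gives $m$ orbits of $\langle\gamma\rangle$, by shifting levels. So the sum in (c) is $1/n_\gamma$ times the left side of (3). ∎

## 3. Proof of Theorem C

We use holomorphic transfer operators, as in [Fr]. Working at a scale inverse to the frequency is an idea from [GLZ]. Hilbert–Schmidt estimates for long iterates are used for surfaces in [Na, So].

Put $s=\lambda+\rho$, $\beta=\operatorname{Re}s$ and $H=2+|s|+|\sigma|$. Fix a small $\eta$ and one graph from Proposition 1. Constants $C$ may depend on $\eta$, but never on $\sigma$ or $\operatorname{Im}s$. Define
$$t_n(s)=\sum_{w\ \mathrm{closed},\ |w|=n}\varepsilon_wW_s(g_w),\qquad D(s)=\exp\Big(-\sum_{n\ge1}\frac{t_n(s)}n\Big).$$

Applying (a) to powers of a closed path gives $\alpha|w|\le\ell(g_w)\le(1+\eta)\alpha|w|$. So, for $\beta$ in a bounded interval,
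$$|t_n(s)|\le Cd_\sigma\,e^{(\delta-\beta+O(\eta))\alpha n}. \tag{4}$$
The constant in $O(\eta)$ depends only on that interval and on $\delta$.

For small $\eta$, the same estimates give $|\log D(s)|\le Cd_\sigma$ when $\beta\ge2\rho+1$. By (c), $Z_\sigma(\lambda)=\prod_{\mathcal G}D_{\mathcal G}(s)^{\varepsilon(\mathcal G)}$. It therefore suffices to continue and bound each $D$.

### 3.1 Contraction

Let $\xi_\pm=\lim_{t\to\pm\infty}a_to$. After conjugating by an element of $K$, we may assume $\xi_-\notin\Lambda$. Identify $\partial X\setminus\{\xi_-\}$ with $\bar{\mathfrak n}=\mathbb R^q$ through $x\mapsto\exp(x)\xi_+$. Define real analytic cocycles by
$$g\exp(x)\in\exp(gx)\,m(g,x)\,a_{b(g,x)}N.$$

By (a), the points $g_{e_1}\cdots g_{e_n}o$ along an infinite path form a uniform quasigeodesic. Let $\Lambda_v\subset\Lambda$ be the compact set of limits of the paths starting at $v$. Then $g_w\Lambda_{w^+}\subset\Lambda_{w^-}$.

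Put $d_w=d(o,g_wo)$. For $x\in\Lambda_{w^+}$ we claim that
$$b(g_w,x)=d_w+O(1),\qquad\|dg_w(x)\|\le Ce^{-d_w},\qquad\operatorname{diam}g_w\Lambda_{w^+}\le Ce^{-d_w}. \tag{5}$$

To prove this we may assume that $d_w$ is large. Write $g_w=ka_{d_w}k'$ with $k,k'\in K$. By the Morse lemma, the ray from $g_w^{-1}o$ to $x$ passes within a bounded distance of $o$. Hence $k'x$ stays away from $\xi_-$.

It follows that $x$, $k'x$, $a_{d_w}k'x$ and $g_wx$ all lie in a fixed compact subset of $\mathbb R^q$. There the factors $k,k'$ have bounded cocycles and Lipschitz constants. The element $a_t$ acts linearly with norm $e^{-t}$, and $b(a_t,x)=t$. This proves (5).

Extend $g_e$, $b(g_e,\cdot)$ and $m(g_e,\cdot)$ holomorphically to a fixed neighbourhood of $\Lambda$ in $\mathbb C^q$. The last map takes values in $M_{\mathbb C}$. We may assume that each $g_e$ is injective there, with Jacobian bounded below. Put
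$$J_e(z)=e^{-sb(g_e,z)}\sigma(m(g_e,z))^{-1},\qquad J_{ww'}(z)=J_{w'}(z)\,J_w(g_{w'}z).$$

Let $\alpha'=(1-\eta)\alpha$. By (5), there is $n_0$ such that $\|dg_w\|<e^{-\alpha'n_0}$ on $\Lambda_{w^+}$ whenever $|w|=n_0$. This inequality persists on a small complex neighbourhood. Iterating it, we find $r_0>0$ and $C_0\ge1$ such that
$$|g_wz-g_wx|\le C_0e^{-\alpha'|w|}|z-x|\qquad(x\in\Lambda_{w^+},\ |z-x|<r_0). \tag{6}$$

Since $\sigma$ is unitary on $M$, we have $\|J_e(z)\|\le\exp(-\beta b(g_e,x)+CH|z-x|)$. Multiply these bounds and sum the geometric series given by (6). For $x,z$ as in (6), this yields
$$\|J_w(z)\|\le\exp\big(-\beta b(g_w,x)+CH|z-x|\big). \tag{7}$$

### 3.2 The transfer operator

Let $O_v$ be the complex neighbourhood of $\Lambda_v$ of radius $r_1=r_0/C_0$. Put $U_v=\bigcup_{w^-=v}g_wO_{w^+}$, where the empty path is included. This open set contains $O_v$ and lies within distance $r_0$ of $\Lambda_v$. Moreover, $g_eU_{e^+}\subset U_{e^-}$.

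Write $A^2(U)$ for the Bergman space of $V_\sigma$-valued functions. On $\mathcal H=\bigoplus_vA^2(U_v)$ define
$$(\mathcal L\phi)_v=\sum_{e^+=v}\varepsilon_eJ_e\cdot(\phi_{e^-}\circ g_e).$$
This operator is bounded and entire in $s$. Its $n$-th power is the analogous sum over paths of length $n$.

For each path $w$ choose $x_w\in g_w\Lambda_{w^+}$. By (5) and (6), there is $C_1$ such that
$$g_wU_{w^+}\subset B(x_w,h_n),\qquad h_n=C_1e^{-\alpha'n},\quad n=|w|.$$
Fix $n_1$ with $8h_{n_1}\le r_1$. For $n\ge n_1$, the mean value inequality bounds the supremum of $\phi$ on $B(x_w,4h_n)$ by $C\|\phi\|_{A^2(U_{w^-})}$.

Give balls normalized Lebesgue measure. Restriction from $B(x_w,4h_n)$ to $B(x_w,2h_n)$ has singular values $2^{-|\mathbf j|}$, $\mathbf j\in\mathbb N_0^q$, each repeated $d_\sigma$ times. Using the mean value inequality again on $B(x_w,h_n)$, we get for every $p>0$
$$\big\|\phi\mapsto\phi\circ g_w:\ A^2(B(x_w,4h_n))\to A^2(U_{w^+})\big\|_p^p\le C_p\,d_\sigma. \tag{8}$$
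In particular, $\mathcal L^n$ is trace class for $n\ge n_1$.

For a closed path $w$, take $x_w$ to be the attracting fixed point of $g_w$. By cyclicity, the trace of $\phi\mapsto J_w\cdot\phi\circ g_w$ can be computed on $A^2(B(x_w,4h_n))$. There the operator is triangular with respect to homogeneous polynomials. Its trace is therefore
$$\frac{\operatorname{tr}J_w(x_w)}{\det(1-dg_w(x_w))}=W_s(g_w).$$
Hence $\operatorname{tr}\mathcal L^n=t_n(s)$ for $n\ge n_1$.

Let $E_k(\mu)=(1-\mu)\exp\sum_{1\le j<k}\mu^j/j$. For $k\ge n_1$, the operator $E_k(\mathcal L)-1$ is trace class and entire in $s$, and
$$D(s)=\exp\Big(-\sum_{j<k}\frac{t_j(s)}j\Big)\det E_k(\mathcal L). \tag{9}$$
To check (9) for large $\beta$, replace $\mathcal L$ by $z\mathcal L$, compare power series at $z=0$, and continue to $z=1$. Thus $D$ is entire.

We have $\log|E_k(\mu)|\le k|\mu|^k$. For $|\mu|\le1$ this follows from the classical bound $|E_k(\mu)-1|\le|\mu|^k$, and for $|\mu|\ge1$ it is immediate. If $\mu_i$ are the nonzero eigenvalues of $\mathcal L$, then
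$$\log|D(s)|\le\sum_{j<k}|t_j(s)|+k\sum_i|\mu_i|^k. \tag{10}$$

### 3.3 The eigenvalue estimate

Let $p$ be 2 or the reciprocal of a positive integer. Choose an integer $n=(\log H)/\alpha'+O(1)$ such that $n\ge n_1$ and $k=pn$ is an integer at least $n_1$. Then $Hh_n\le C$, and there are at most $CH^{\delta+O(\eta)}$ paths of length $n$.

Factor $\mathcal L^n=\mathcal P\mathcal Q$ through $\bigoplus_{|w|=n}A^2(U_{w^+})$, where
$$(\mathcal Q\phi)_w=\phi_{w^-}\circ g_w,\qquad(\mathcal P\zeta)_v=\sum_{w^+=v}\varepsilon_wJ_w\zeta_w.$$
The operator $\mathcal B=\mathcal Q\mathcal P$ has the same nonzero eigenvalues $\mu_i^n$. Its row with index $w$ is
$$\mathcal B_w\zeta=\Big(\sum_{(w')^+=w^-}\varepsilon_{w'}J_{w'}\zeta_{w'}\Big)\circ g_w.$$

This row uses $J_{w'}$ only on $B(x_w,4h_n)$. On that ball, (5) and (7) give $\|J_{w'}\|\le CH^{-\beta+O(\eta)}$. By Cauchy–Schwarz, the bracket defines a map into $A^2(B(x_w,4h_n))$ of norm at most $CH^{\delta/2-\beta+O(\eta)}$. So (8) gives
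$$\|\mathcal B_w\|_p^p\le Cd_\sigma H^{p(\delta/2-\beta)+O(\eta)}.$$

We have $\mathcal B^*\mathcal B=\sum_w\mathcal B_w^*\mathcal B_w$. By Rotfel'd's inequality, $Y\mapsto\operatorname{tr}Y^{p/2}$ is subadditive on positive operators when $p\le2$. Together with Weyl's inequality, this gives
$$\sum_i|\mu_i|^{pn}\le\|\mathcal B\|_p^p\le\sum_w\|\mathcal B_w\|_p^p\le Cd_\sigma H^{\delta+p(\delta/2-\beta)+O(\eta)}.$$
Insert this and (4) into (10):
$$\log|D(s)|\le Cd_\sigma H^{O(\eta)}\Big(H^{p(\delta-\beta)_+}+H^{\delta+p(\delta/2-\beta)}\Big).$$
The choice $p=2$ gives the exponent $2(\delta-\beta)_++O(\eta)$. Small $p$ gives $\delta+O(p+\eta)$. Theorem C follows. ∎

**Corollary 2.** *Fix $x<\rho+1$ and $\epsilon>0$, and put $\mathcal M=d_\sigma(2+|\sigma|+|T|)^{\kappa(x)+\epsilon}$. On the rectangle $x\le\operatorname{Re}\lambda\le\rho+1$, $|\operatorname{Im}\lambda-T|\le1$, we have*
$$\frac{Z_\sigma'}{Z_\sigma}(\lambda)=\sum_j\frac{\pm1}{\lambda-\lambda_j}+O(\mathcal M), \tag{11}$$
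*where the sum has $O(\mathcal M)$ terms. In particular, $Z_\sigma$ has $O(\mathcal M)$ zeros and poles there, counted with multiplicity.*

**Proof.** This is Landau's classical argument, applied to $D_\sigma^\pm$. Map a slightly larger rectangle conformally onto a disc, sending $\rho+1+iT$ to the centre. Theorem C bounds $\log|D^\pm_\sigma|$ above by $C\mathcal M$ on the disc, and below by $-C\mathcal M$ at the centre. Jensen's formula bounds the number of zeros in a smaller disc. After dividing out those zeros, the Borel–Carathéodory inequality bounds the remaining logarithmic derivative. ∎

We have $\kappa(0)=2(\delta-\rho)_+$ and $\int_{\mathbb R}|\operatorname{Re}(i\nu-\lambda_j)^{-1}|\,d\nu\le\pi$. Hence
$$\int_T^{T+1}|L_\sigma(\nu)|\,d\nu\le Cd_\sigma(2+|\sigma|+|T|)^{2(\delta-\rho)_++\epsilon}. \tag{12}$$

## 4. Expansion in admissible characters

Give each unitarizable constituent of $\pi_{\sigma,\lambda}$ its unitary norm. Give every other constituent a subquotient Hilbert norm from the compact picture. Let $R$ and $R_\Gamma$ be the right regular representations on $L^2(G)$ and $L^2(\Gamma\backslash G)$.

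**Lemma 3.** *For $f\in C_c^\infty(G)$, $|\operatorname{Re}\lambda|\le\rho+1$ and every $j$,*
$$\sum_\pi\|\pi(f)\|_1\le C_j(f)\,(1+|\sigma|+|\lambda|)^{-j},$$
*where $\pi$ runs through the composition factors of $\pi_{\sigma,\lambda}$. If only tempered factors are included, $C_j$ can be taken to be a continuous seminorm on the Schwartz space.*

**Proof.** Let $\Delta=1-\sum Y_i^2$ for an orthonormal basis of $\mathfrak k$. Then
$$\|\pi(f)\|_1\le\operatorname{tr}\big(\pi(\Delta)^{-j}\big)\,\|\pi(\Delta^j*f)\|.$$
The last factor is bounded uniformly in $\sigma$, $\lambda$ and $\pi$. For tempered $\pi$ it is at most $\|R(\Delta^j*f)\|$, which is a continuous Schwartz seminorm.

The sum of the first factors is the trace of $\Delta^{-j}$ on $\operatorname{Ind}_M^K\sigma$. This space embeds in $L^2(K)$, and $\Delta\ge1+|\sigma|^2$ on it. We obtain arbitrary polynomial decay in $|\sigma|$.

The Casimir operator of G acts by $\lambda^2+O(1+|\sigma|^2)$. Applying its powers to $f$ gives the decay in $\lambda$ when $|\lambda|\ge C(1+|\sigma|)$. ∎

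**Proposition 4.** *For $f\in C_c^\infty(G)$,*
$$\Psi(f)=\sum_{\pi\ \mathrm{admissible}}c(\pi)\theta_\pi(f)+\frac1{4\pi}\sum_\sigma\int_{\mathbb R}L_\sigma(\nu)\theta_{\sigma,i\nu}(f)\,d\nu. \tag{13}$$
*The right side converges absolutely, even when traces are replaced by trace norms.*

**Proof.** Convergence follows from Lemma 3, Corollary 2 and (12).

Normalize $dn$ so that $dg=dk\,dn\,dt$ for $g=kna_t$. Compact groups have mass 1. Put
$$F_f(m,t)=e^{\rho t}\int_K\int_Nf(kma_tnk^{-1})\,dn\,dk.$$
The standard formula for induced characters [Kn, Chapter X] reads
$$\theta_{\sigma,\lambda}(f)=\int_M\int_{\mathbb R}F_f(m,t)\operatorname{tr}\sigma(m)\,e^{\lambda t}\,dt\,dm.$$

Conjugate $\gamma_0$ into $MA$. Then $\{kna_t:0\le t<\ell(\gamma_0)\}$ is a fundamental domain for $G/\langle\gamma_0\rangle$. The map $n\mapsto\gamma^{-1}n\gamma n^{-1}$ has Jacobian $\det(1-P_\gamma)$. Unfolding $\Psi$ therefore gives
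$$\Psi(f)=\sum_{[\gamma]\ne1}\frac{\ell(\gamma)}{n_\gamma}\,\frac{e^{-\rho\ell(\gamma)}F_f(m_\gamma,\ell(\gamma))}{\det(1-P_\gamma)}.$$
By Fourier inversion on $M\times\mathbb R$,
$$\Psi(f)=\sum_\sigma I_\sigma,\qquad I_\sigma=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\rho+1}\theta_{\sigma,\lambda}(f)\frac{Z_\sigma'}{Z_\sigma}(\lambda)\,d\lambda.$$
All sums and integrals here converge absolutely.

Move the contour to the imaginary axis. By (11), there are heights $\pm T_j$, with $T_j\to\infty$, at which the logarithmic derivatives of $Z_\sigma$ and $Z_{\sigma^W}$ are polynomially bounded. The horizontal integrals tend to zero by Lemma 3. We obtain the residues in $\operatorname{Re}\lambda>0$, half the residues on the axis, and a principal value integral. The residues sum to the first term of (13).

Replacing $\gamma$ by $\gamma^{-1}$ shows that
$$Z_{\sigma^W}(\lambda)=\overline{Z_\sigma(\bar\lambda)}. \tag{14}$$
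Also $\theta_{\sigma^W,-\lambda}=\theta_{\sigma,\lambda}$. So the principal value integrals in $\frac12(I_\sigma+I_{\sigma^W})$ add up to $\frac1{4\pi}\int L_\sigma(\nu)\theta_{\sigma,i\nu}(f)\,d\nu$. ∎

At this stage (13) might contain nonunitary representations. To exclude them, we compare it with $L^2(\Gamma\backslash G)$.

## 5. A regularized trace

Identify $X\cup\partial X$ with the closed unit ball, using polar coordinates and the radius $\tanh(d(o,\cdot)/2)$. As the curvature is at most $-1$, every smooth function $\chi$ on the closed ball satisfies $|\nabla\chi|\le Ce^{-d(o,\cdot)}$ on $X$.

Call an open set $\mathcal W\subset X\cup\Omega$ a *chart* if it is disjoint from its nontrivial Γ-translates. We identify the part of $G$ above a chart with its image in $\Gamma\backslash G$. A function supported in a chart then acts by multiplication on, and between, $L^2(G)$ and $L^2(\Gamma\backslash G)$.

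The quotient $\Gamma\backslash(X\cup\Omega)$ is compact. So Γ has a Borel fundamental domain in $X$ which is a finite disjoint union of sets $F_i$, each relatively compact in a chart.

Fix $f,u\in C_c^\infty(G)$. Put $\mathsf A=R_\Gamma(f)$, $\mathsf B=R(f)$, $\mathsf A_z=(z-\mathsf A)^{-1}$ and $\mathsf B_z=(z-\mathsf B)^{-1}$.

**Lemma 5.** *Let $\chi_0$ be smooth and compactly supported in a chart. Then*
$$\chi_0R_\Gamma(u)\mathsf A_z\chi_0-\chi_0R(u)\mathsf B_z\chi_0$$
*is trace class, and holomorphic in trace norm on the common resolvent set. For some $k$, its trace norm is at most $C(1+\|\mathsf A_z\|+\|\mathsf B_z\|)^k$.*

**Proof.** Fix an integer $p>\max(2,2\rho)$ and put $m=p+1$. Choose cutoffs $\chi_1,\dots,\chi_{m+1}$ in the chart, with $\chi_{j+1}=1$ near $\operatorname{supp}\chi_j$.

Consider a ball in $X$ of fixed radius centred in $\operatorname{supp}\chi_j$. It lies in $\{\chi_{j+1}=1\}$ unless its centre belongs to a fixed compact subset of $X$. Therefore
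$$\chi_j\mathsf A(1-\chi_{j+1}),\qquad\chi_j\mathsf B(1-\chi_{j+1}),\qquad\chi_j(\mathsf A-\mathsf B)\chi_{j+1} \tag{15}$$
have smooth compactly supported kernels, and so are trace class. The same holds with $u$ in place of $f$.

Next we show that $[\chi_j,\mathsf A]$ lies in the Schatten class $S_p$. The kernel of $\mathsf A$ is bounded, because the injectivity radius of $\Gamma\backslash X$ is bounded below. So the kernel of the commutator is $O(e^{-n})$ when its first variable is at distance in $[n,n+1)$ from the base point. It is supported within a bounded distance of the diagonal.

This piece of the commutator has operator norm $O(e^{-n})$ and squared Hilbert–Schmidt norm $O(e^{(2\rho-2)n})$. Its $S_p$ norm is therefore $O(e^{-(1-2\rho/p)n})$, which is summable.

Write $\equiv$ for equality modulo finite sums of products of resolvents and fixed bounded operators, where each product contains a fixed trace class factor. Put $Y_j=\chi_j\mathsf A_z(1-\chi_m)$. For $j<m$, (15) gives
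$$Y_j=\mathsf A_z[\chi_j,\mathsf A]\mathsf A_z(1-\chi_m)\equiv\mathsf A_z[\chi_j,\mathsf A]\,Y_{j+1}.$$
After $p$ iterations, Hölder's inequality shows that $Y_1$ is trace class.

Put $\mathsf C=\mathsf A\chi_{m+1}-\chi_{m+1}\mathsf B$. By (15), $\chi_m\mathsf C$ is trace class. The resolvent identity gives
$$\chi_1\mathsf A_z\chi_1-\chi_1\mathsf B_z\chi_1=\chi_1\mathsf A_z\mathsf C\mathsf B_z\chi_1\equiv Y_1\mathsf C\mathsf B_z\chi_1.$$
Finally, by (15) for $u$, the operator in the lemma is
$$\equiv\chi_0R(u)\big(\chi_1\mathsf A_z\chi_1-\chi_1\mathsf B_z\chi_1\big)\chi_0.$$
These finite expansions prove all three assertions. ∎

Let $\varphi$ be holomorphic near both spectra. By Lemma 5 and the Cauchy integral, we may define
$$\Psi'(u,\varphi)=\sum_i\operatorname{Tr}\,1_{F_i}\big(R_\Gamma(u)\varphi(\mathsf A)-R(u)\varphi(\mathsf B)\big)1_{F_i}.$$
If $f=f^*$, the Helffer–Sjöstrand formula extends this definition to smooth $\varphi$ on $\mathbb R$. The polynomial bound in Lemma 5 makes the extension continuous in some $C^k$ norm on a compact interval.

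The trace of a trace class operator with continuous kernel is the integral of its diagonal, and this remains true after compression to a Borel set (see [Br]). So, whenever both operators have continuous kernels, $\Psi'(u,\varphi)$ is the integral over $\Gamma\backslash G$ of the difference of their diagonals. In particular,
$$\Psi'(u,x^n)=\Psi(u*f^{*n}),\qquad n\ge0. \tag{16}$$

**Lemma 6.** *The essential norm of $R_\Gamma(f)$ is at most $\|R(f)\|$. The space $L^2(\Gamma\backslash G)$ is the direct sum of a tempered representation and of nontempered irreducible representations with finite multiplicities.*

**Proof.** Take a finite continuous partition $\sum\phi_i^2=1$ of $\Gamma\backslash(X\cup\Omega)$, subordinate to charts. The kernel of $\mathsf A-\sum\phi_i\mathsf B\phi_i$ is bounded, is supported within a bounded distance of the diagonal, and tends to zero at infinity. So this operator is compact. Since $\|\sum\phi_i\mathsf B\phi_i\|\le\|\mathsf B\|$, the first claim follows.

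Consequently the ideal $I=\ker(C^*(G)\to C_r^*(G))$ acts by compact operators. The closure of $R_\Gamma(I)L^2(\Gamma\backslash G)$ thus decomposes discretely, with finite multiplicities, into nontempered irreducibles. Its orthogonal complement is annihilated by $I$, so it is tempered. ∎

## 6. Proofs of Theorems A and B

### 6.1 Proof of Theorem A(1)

Put $N_\Gamma(\pi)=0$ when $\pi$ is not unitarizable. Let $\pi_0$ be irreducible and admissible, and not infinitesimally equivalent to a tempered unitary representation. We must show that $c(\pi_0)=N_\Gamma(\pi_0)$.

Choose a K-type $\tau$ of $\pi_0$, with idempotent $e_\tau$, and put $\mathcal H_\tau=e_\tau*C_c^\infty(G)*e_\tau$. We use a standard fact about irreducible admissible representations $\pi$ containing $\tau$. The finite-dimensional $\mathcal H_\tau$-module $V_\pi(\tau)$ is simple, and it determines $\pi$ up to infinitesimal equivalence.

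*There is $f\in\mathcal H_\tau$ such that $\pi_0(f)$ has an eigenvalue $\mu$ with $|\mu|>\|R(f)\|$.* Suppose not. Then $|\operatorname{tr}\pi_0(f)|\le C\|R(f)\|$ on $\mathcal H_\tau$. Each matrix entry of $\pi_0(f)$ has the form $\operatorname{tr}\pi_0(f*u)$ for a fixed $u$, so $\|\pi_0(f)\|\le C'\|R(f)\|$.

Thus $V_{\pi_0}(\tau)$ is a finite-dimensional simple module over the C\*-algebra $e_\tau C_r^*(G)e_\tau$. It is therefore equivalent to an irreducible \*-representation. Every such representation is the compression of an irreducible representation of $C_r^*(G)$. So $\pi_0$ is tempered, a contradiction.

Fix such $f$ and $\mu$. For $u\in\mathcal H_\tau$, put $\Theta(z)=\Psi'(u,(z-x)^{-1})$. By Lemmas 5 and 6, $\Theta$ is holomorphic on $|z|>\|R(f)\|$ outside a discrete set.

Let $P_\mu^\pi$ be the Riesz projection of $\pi(f)$ at $\mu$. The Riesz projection of $\mathsf A$ at $\mu$ has finite rank and vanishes on the tempered summand. Integrating around $\mu$ gives
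$$\operatorname{res}_\mu\Theta=\sum_\pi N_\Gamma(\pi)\operatorname{tr}\big(\pi(u)P_\mu^\pi\big).$$

On the other hand, (16) gives $\Theta(z)=\sum_{n\ge0}z^{-n-1}\Psi(u*f^{*n})$ for large $|z|$. Proposition 4 then yields
$$\Theta(z)=\sum_\pi c(\pi)\operatorname{tr}\big[\pi(u)(z-\pi(f))^{-1}\big]+\frac1{4\pi}\sum_\sigma\int L_\sigma(\nu)\operatorname{tr}\big[\pi_{\sigma,i\nu}(u)(z-\pi_{\sigma,i\nu}(f))^{-1}\big]d\nu.$$

The unitary principal series is tempered, so the integral term is holomorphic on $|z|>\|R(f)\|$. We know that $\sum|c(\pi)|\,\|\pi(f)\|_1<\infty$ and $c(\pi)\in\frac12\mathbb Z$. Hence only finitely many nonzero terms of the first sum have $\|\pi(f)\|>\|R(f)\|$.

The identity therefore continues meromorphically to $|z|>\|R(f)\|$. Comparing residues at $\mu$, we obtain
$$\sum_\pi\big(c(\pi)-N_\Gamma(\pi)\big)\operatorname{tr}\big(\pi(u)P_\mu^\pi\big)=0\qquad\text{for all }u\in\mathcal H_\tau.$$
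This is a finite sum over inequivalent simple modules. By the density theorem, the operators $\pi(u)$ can be prescribed independently on them. Since $P_\mu^{\pi_0}\ne0$, we conclude that $c(\pi_0)=N_\Gamma(\pi_0)$. ∎

### 6.2 Proof of Theorem A(2) and A(4)

The trace formula and its absolute convergence follow from Proposition 4 and part (1). Part (4) follows from the last assertion of Lemma 3, together with Corollary 2 and (12). For uniqueness we use the following lemma.

**Lemma 7.** *Let $\omega$ be a σ-finite signed measure on $\hat G$. Let $Y(\pi)\ge0$ be a measurable field of operators with $\int\operatorname{tr}Y\,d|\omega|<\infty$. Suppose that $\int\operatorname{tr}(\pi(u)Y(\pi))\,d\omega=0$ for all $u\in C_c^\infty(G)$. Then $\omega$ vanishes on $\{Y\ne0\}$.*

**Proof.** The field $Y^{1/2}$ defines a vector in each of the representations $\int^\oplus\pi\otimes1\,d\omega_\pm$ on Hilbert–Schmidt operators. By hypothesis, these two vectors have the same matrix coefficient. So they generate equivalent subrepresentations.

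The group G is of type I and $\omega_+\perp\omega_-$. Hence the two direct integrals are disjoint [Di, §8.4], and both vectors are zero. ∎

The lemma also holds for complex $\omega$: take $u=u^*$ and separate real and imaginary parts.

Apply it to the difference of two candidates for $\Phi$, with $Y(\pi)=\pi(f_j)^*\pi(f_j)$ for an approximate identity $(f_j)$. The sets $\{\pi(f_j)\ne0\}$ cover $\hat G$, so uniqueness follows. ∎

### 6.3 Proof of Theorem A(3)

The first term is bounded by (12). For the second, we first show that all zeros and poles of $Z_\sigma$ in $\operatorname{Re}\lambda>0$ are real.

If one were not real, the corresponding $\pi_{\sigma,\lambda}$ would have a nonreal Casimir eigenvalue. By the Langlands classification, the characters $\theta_{\sigma,\lambda}$ with $\operatorname{Re}\lambda>0$ are linearly independent. Only finitely many have a given infinitesimal character. So $c(\pi)\ne0$ for some $\pi$ with nonreal Casimir eigenvalue, contradicting part (1).

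Let $\nu\ne0$. The representation $\pi_{\sigma,i\nu}$ is irreducible, and its only other parameter on the axis is $(\sigma^W,-i\nu)$. Its infinitesimal character is not real, so it is not a constituent of a principal series with real $\lambda$. By (1) and (14),
$$c(\pi_{\sigma,i\nu})=\operatorname{ord}_{i\nu}Z_\sigma.$$

Choose $T_0\in(0,1)$ and $T>T_0$ that avoid the ordinates of zeros and poles. The preceding remarks show that $\Phi\{\pi_{\sigma,i\nu}:T_0<\nu\le T\}$ is $1/\pi$ times the change of $\arg Z_\sigma$ from $iT_0$ to $iT$. The path follows the axis and passes to the right of each zero or pole.

Deform this path to the other three sides of the rectangle whose right edge lies on $\operatorname{Re}\lambda=\rho+1$. No zero or pole is crossed. The right edge contributes $O(d_\sigma)$.

On a horizontal edge, each fraction in (11) contributes at most $\pi$ in absolute value. So Corollary 2 with $x=0$ gives the required bound. The interval $(0,T_0]$ and the excluded values of $T$ are covered by (12) and the count of zeros and poles. ∎

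### 6.4 Proof of Theorem B

Let $f=f^*$ and $u$ belong to $C_c^\infty(G)$. We claim that, for every smooth $\varphi$,
$$\Psi'(u,\varphi)=\int_{\hat G}\operatorname{tr}\big[\pi(u)\varphi(\pi(f))\big]\,d\Phi(\pi). \tag{17}$$
For polynomials, this is (16) combined with Theorem A(2). Both sides are continuous in a $C^k$ norm on a compact interval. For the left side this was shown in Section 5, and for the right side it follows from $\int\|\pi(u)\|_1\,d|\Phi|<\infty$. Polynomial approximation proves (17).

Now assume (∗). Take $f=f^*$ and $u$ in $\mathcal H_\tau$, both invariant under conjugation by $K$. Let $0\le\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$ and put
$$h(\pi)=\pi(u)\varphi(\pi(f)).$$
This field commutes with $K$, is supported on one K-type, and is smooth in the principal series parameter. It has compact support because $\pi(f)\to0$ at infinity.

The operators defined by $h$ are $R_\Gamma(u)\varphi(\mathsf A)$ and $R(u)\varphi(\mathsf B)$. So the left side of Theorem BO equals $\Psi'(u,\varphi)$. Comparing with (17) gives
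$$\int\operatorname{tr}\big[\pi(u)\varphi(\pi(f))\big]\,d(\Phi-\Phi_{BO})=0.$$
This holds for every $u\in C_c^\infty(G)$, since the trace is unchanged when $u$ is replaced by the K-conjugation average of $e_\tau*u*e_\tau$.

By Lemma 7, $\Phi=\Phi_{BO}$ on $\{\pi:\varphi(\pi(f))\ne0\}$. Countably many such sets cover $\hat G$. To see this, take $\varphi(1)=1$ and $f=e_\tau*f_j$, where $(f_j)$ is a self-adjoint approximate identity invariant under conjugation by $K$. Hence $\Phi=\Phi_{BO}$. ∎
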